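# NON-TAME DISCRETE SETS SEPARATED BY FATOU–BIEBERBACH DOMAINS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In 1988 Rosay and Rudin showed that, for $n>1$, the infinite discrete subsets of $\mathbb C^n$ are not all equivalent under holomorphic automorphisms [RR1]. They singled out one equivalence class, the tame sets. The first two questions listed in their paper ask whether tameness can be recognized from some of its consequences.

A *discrete* set is always assumed closed. It is *tame* if an automorphism of $\mathbb C^n$ maps it onto $\mathbb N\times\{0\}^{n-1}$. A *Fatou–Bieberbach domain* is a proper subdomain of $\mathbb C^n$ which is biholomorphic to $\mathbb C^n$. Question 2 of [RR1] concerns an infinite family of pairwise disjoint Fatou–Bieberbach domains and a discrete set obtained by choosing one point from each of them. Must such a set be tame? We show that the answer is negative.

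**THEOREM I.** *For every $n\ge2$ there are pairwise disjoint Fatou–Bieberbach domains $\Omega_1,\Omega_2,\ldots$ with dense union in $\mathbb C^n$, and points $e_j\in\Omega_j$, such that $E=\{e_1,e_2,\ldots\}$ is discrete and not tame.*

Question 1 of [RR1] asks which implications hold among the following properties of an infinite discrete set $E$:

- (a) $E$ is tame;
- (b) some injective holomorphic map $\mathbb C^n\to\mathbb C^n$ omits $E$;
- (c) every permutation of $E$ extends to an automorphism of $\mathbb C^n$;
- (d) $E$ is the fixed point set of an automorphism of $\mathbb C^n$.

Rosay and Rudin proved that (a) implies the other three. Our example decides all implications starting from (b).

**THEOREM II.** *The set $E$ in Theorem I can be chosen so that the identity is the only automorphism of $\mathbb C^n$ fixing all but finitely many points of $E$. It then has property* (b) *and none of* (a), (c), (d).

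Both results follow from Theorem 2.1 below. To our knowledge, Question 2 and these three implications have remained open. We do not treat the implications starting from (c) or (d).

Infinite disjoint families of Fatou–Bieberbach domains occur as basins of attraction in [RR1], and Wold constructed such families with dense union [Wo]. Sufficient conditions for tameness were given by Buzzard [Bu] and Winkelmann [W2]. The classical non-tame sets are the *unavoidable* ones, which meet the range of every entire map of generic rank $n$. They were constructed in [RR1, Sect. 4] and extended to Stein manifolds in [W1]; see [Du, Theorem 4.1] for a recent refinement. Such a set cannot serve in Theorem I, where a dense open set is filled by entire maps omitting $E$.

We borrow from [RR1] the idea of placing finite sets near a sequence of spheres and arguing by descending induction on the sphere. Our domains are limits of compositions of shears, as in the method of Dixon and Esterle [DE]. Domains of this kind which closely follow a cylinder were built by Globevnik [Gl], and domains of slowly growing volume by Rosay and Rudin [RR2]. The new point is to run the descending induction only on a superlevel set of a plurisubharmonic function, and to construct this function together with the domains.

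The following problems are not settled here.

*Problem 1.* Can the domains in Theorem I be basins of attraction of a single automorphism?

*Problem 2.* Does (d) imply (a)?

## 2. The main results

We write $B(r)$ for the open Euclidean ball of radius $r$ about $0\in\mathbb C^n$, and $\mathbb B=B(1)$. The open $t$-neighborhood of a set $C$ is denoted $C[t]$. The complex Jacobian determinant of a holomorphic map $G$ is denoted $JG$.

*1. The main theorem.*

**THEOREM 2.1.** *Let $n\ge2$ and $0<\epsilon<1$. There are a discrete set $E\subset\mathbb C^n$, injective holomorphic maps $F_e\colon\mathbb C^n\to\mathbb C^n$ for $e\in E$, and a compact set $X\subset\overline{\mathbb B}$ with $\operatorname{vol}X>(1-\epsilon)\operatorname{vol}\mathbb B$, having the following properties.*

(i) *$F_e(0)=e$ and $JF_e\equiv1$. The domains $\Omega_e=F_e(\mathbb C^n)$ are pairwise disjoint and their union is dense.*

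(ii) *Let $\Phi\colon\mathbb C^n\to\mathbb C^n$ be holomorphic. Suppose that some point $y$ satisfies $\Phi(y)\in X$, $J\Phi(y)\ne0$ and $\Phi(y)\ne y$. Then there are infinitely many $e\in E$ such that $\Phi(z)=e$ for some $z\ne e$.*

(iii) *There is a constant $c$ such that $|JG(0)|\le c$ for every holomorphic map $G\colon\mathbb B\to\mathbb C^n\setminus E$ with $G(0)\in X$.*

Applying (ii) to a nonzero translation shows that $E$ is infinite. By (i), each $\Omega_e$ is therefore a Fatou–Bieberbach domain, and $\Omega_e\cap E=\{e\}$.

*2. Maps whose range contains the unit ball.*

**COROLLARY 2.2.** *If a holomorphic map $\Phi\colon\mathbb C^n\to\mathbb C^n$ is not the identity and its range contains $\mathbb B$, then it satisfies the conclusion of Theorem 2.1*(ii).

*Proof.* The critical values of $\Phi$ and the fixed points of $\Phi$ form a set of measure zero. Choose $x\in X\cap\mathbb B$ outside this set. Any preimage $y$ of $x$ satisfies the hypotheses of (ii). ∎

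*Proof of Theorems I and II.* By Corollary 2.2, an automorphism other than the identity moves infinitely many points of $E$. This excludes (d). It also excludes (c), since no transposition of $E$ can extend. A tame set is fixed pointwise by a conjugate of the map $(z_1,z')\mapsto(z_1,2z')$, so (a) fails as well.

Every point of $\mathbb C^n\setminus\{0\}$ lies in a Fatou–Bieberbach domain omitting $0$: apply a suitable affine map to any one such domain. Transporting this by $F_e$, we obtain the following.

$$\text{Every point of }\Omega_e\setminus\{e\}\text{ lies in the range of an injective entire map omitting }E.\tag{2.1}$$

In particular, (b) holds. ∎

*3. The intrinsic volume of the complement.* The Eisenman–Kobayashi volume density of a domain $Y\subset\mathbb C^n$ at $x$ is the infimum of $|JG(0)|^{-2}$ over all holomorphic maps $G\colon\mathbb B\to Y$ with $G(0)=x$. Statements (2.1) and (iii) give at once

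**COROLLARY 2.3.** *The Eisenman–Kobayashi volume density of $\mathbb C^n\setminus E$ vanishes on a dense open set, which contains a punctured neighborhood of every point of $E$. It is bounded below by a positive constant on the set $X$ of positive measure.*

*4. Outline of the proof.* At each stage the domains already begun lie, on large balls of their parameter spaces, in disjoint parallel cylinders. A plurisubharmonic function $\rho_k\ge0$ vanishes on these cylinders and is large on $X$.

We add a finite set which is very dense in the part of a spherical shell where $\rho_k>0$, and we start a new domain in a thin cylinder through each new point. A change of coordinates then allows all the domains to grow. Both operations can be done with almost no increase of $\rho_k$ on a large ball, and almost no decrease on $X$ (Sect. 4).

A map passing through $X$ is followed along the set where $\rho_k$ stays large. Beurling's projection theorem gives uniform bounds near that set (Sect. 3). The finite sets then stop the map from crossing the shells (Sect. 5).

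## 3. Holomorphic maps on superlevel sets

We need the following form of Beurling's projection theorem.

**LEMMA 3.1.** *Let $h$ be a continuous subharmonic function on the unit disc with $0\le h\le A$, and let $0<\tau<1$. If $h$ has a zero on every circle $|w|=r$ with $\tau\le r<1$, then $h(0)\le\frac4\pi A\sqrt\tau$.*

Indeed, by [GM, Theorem III.9.2] the harmonic measure at $0$ of a closed subset of the disc is at least that of its circular projection onto a radius. The unit circle has harmonic measure $\frac4\pi\arctan\sqrt\tau$ at $0$ in the disc slit along $[\tau,1)$. The lemma follows from the two-constants theorem, applied on discs of radius tending to $1$.

**LEMMA 3.2.** *Let $0<r<r'$ and $0\le\lambda'<\lambda$. Let $G\colon B(r')\to\mathbb C^n$ be holomorphic, let $\rho$ be a continuous plurisubharmonic function on $\mathbb C^n$, and let $C'$ be a connected component of*
$$\{\zeta\in B(r'):\rho(G(\zeta))>\lambda'\}.$$
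*Assume that $|G|\le b$ on $C'$ and $\rho\le A$ on $\overline B(b)$. If $x\in C'\cap B(r)$ and $\rho(G(x))\ge\lambda$, then $|G|\le b$ on the ball with center $x$ and radius*
$$t=(r'-r)\Bigl(\frac{\lambda-\lambda'}{2A}\Bigr)^2.$$

*Proof.* Let $h=\rho\circ G-\lambda'$ on $C'$, and $h=0$ on the rest of $B(r')$. Since $\rho\circ G=\lambda'$ on $\partial C'\cap B(r')$, the function $h$ is continuous and plurisubharmonic. Moreover $0\le h\le A$ and $h(x)\ge\lambda-\lambda'$.

Set $\tau=((\lambda-\lambda')/2A)^2$. Then $\tau<1$ because $A\ge\lambda$, and $\frac4\pi A\sqrt\tau<h(x)$. Fix a complex line through $x$ and apply Lemma 3.1 to the disc of radius $r'-r$ about $x$ in this line. We obtain a circle about $x$, of radius at least $t$, on which $h>0$. This circle lies in $C'$, so $|G|\le b$ on it. By the maximum principle, $|G|\le b$ on the disc which it bounds. Since the line was arbitrary, the lemma follows. ∎

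Fix $k\in\mathbb N$ and $b,t>0$. A quadruple $(G,C,y,R)$ is called *$(k,b,t)$-admissible* if

- $C\subset\mathbb B$ is a connected set containing $0$;
- $G\colon C[t]\to\mathbb C^n$ is holomorphic and $|G|\le b$;
- $y\in\mathbb C^n$, $|y|\le k$, and $R\ge1$;
- $|JG(0)|\ge1/k$ and $|G(0)-y|\ge1/k$.

In the application $G(\zeta)=\Phi(y+R\zeta)$, so the equation $G(\zeta)=y+R\zeta$ describes the fixed points of $\Phi$. The next lemma is modeled on the compactness argument in [RR1, Sect. 4].

**LEMMA 3.3.** *Let $W\subset\mathbb C^n$ be open, $Y\subset W$ compact, and $Z$ a countable dense subset of $W$. Given $k,b,t$, there is a finite set $S\subset Z$ with the following property. For every $(k,b,t)$-admissible quadruple with $G(C)\cap Y\ne\emptyset$ there is a point $\zeta\in C[t]$ such that*
$$G(\zeta)\in S\qquad\text{and}\qquad G(\zeta)\ne y+R\zeta.$$

*Proof.* We may assume $Y\neq\emptyset$. Enumerate $Z$ and suppose that, for every $i$, the first $i$ points of $Z$ fail for some admissible quadruple $(G_i,C_i,y_i,R_i)$. Choose $x_i\in C_i$ with $G_i(x_i)\in Y$.

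After passing to a subsequence, the closures of the $C_i$ converge in the Hausdorff metric to a compact connected set $C$ containing $0$. We may also assume that $x_i\to x\in C$, $y_i\to y$, and $R_i\to R\in[1,\infty]$.

The open set $V=C[t/2]$ is connected and lies in $C_i[t]$ for large $i$. By Montel's theorem we may assume that $G_i\to G$ locally uniformly on $V$. Then
$$JG(0)\ne0,\qquad G(0)\ne y,\qquad G(x)\in Y.$$

Let $N\subset V$ be the union of $\{JG=0\}$ with the set $\{\zeta:G(\zeta)=y+R\zeta\}$ if $R<\infty$, and with $\{0\}$ if $R=\infty$. In both cases $N$ is a proper analytic subset of $V$. Hence $G^{-1}(W)\setminus N$ is open and nonempty, and $G$ is locally biholomorphic on it. It therefore contains a point $\zeta_*$ with $e:=G(\zeta_*)\in Z$.

Since $JG(\zeta_*)\ne0$, there are points $\zeta_i\to\zeta_*$ with $G_i(\zeta_i)=e$ for large $i$. If $R<\infty$, then $y_i+R_i\zeta_i\to y+R\zeta_*\ne e$. If $R=\infty$, then $|y_i+R_i\zeta_i|\to\infty$ because $\zeta_*\ne0$. Thus, for large $i$, the point $e$ is among the first $i$ points of $Z$, and $G_i(\zeta_i)=e\ne y_i+R_i\zeta_i$. This is a contradiction. ∎

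## 4. Construction of the domains

Put
$$r_k=\frac{k}{k+1},\qquad\lambda_k=1+\frac1k\qquad(k\in\mathbb N).$$
We shall construct continuous plurisubharmonic functions $\rho_k\ge0$ on $\mathbb C^n$. Once $\rho_k$ is known, we define
$$A_k=1+\max_{\overline B(3k+3)}\rho_k,\qquad t_k=(r_{k+1}-r_k)\Bigl(\frac{\lambda_k-\lambda_{k+1}}{2A_k}\Bigr)^2,$$
$$Y_k=\{z:|z|=3k,\ \rho_k(z)\ge1/2\}.$$
Note that $0<t_k<r_{k+1}-r_k$.

**PROPOSITION 4.1.** *There are a discrete set $E$, injective maps $F_e$, and a compact set $X\subset\overline{\mathbb B}$ satisfying the volume estimate and part* (i) *of Theorem 2.1. There are also functions $\rho_k$ and finite sets $S_k\subset E\setminus B(3k-1)$ such that:*

(α) *$\rho_k\ge3$ on $X$ for every $k$;*

(β) *$\rho_l\le\rho_k+1/2$ on $\overline B(3k+3)$ whenever $l\ge k$;*

(γ) *$S_k$ satisfies the conclusion of Lemma 3.3 for the compact set $Y_k$ and the parameters $(k,3k+3,t_k)$.*

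*Proof.* Let $U_1,U_2,\ldots$ be open balls forming a basis of the topology of $\mathbb C^n$. At the beginning of stage $k$ we shall have the following data:

- an automorphism $\Theta_k$ with $J\Theta_k\equiv1$, whose first two components are denoted $u_k,v_k$;
- numbers $\kappa_k>0$, $\mu_k\ge1$, $m_k\ge k$, and the function $\rho_k=\kappa_k\log^+(|u_k|/\mu_k)$;
- a compact set $X_k\subset\overline{\mathbb B}$;
- a finite set $E_k$ and, for each $e\in E_k$, a closed disc $D_{k,e}\subset\mathbb C$ and an automorphism $F_{k,e}$.

They will satisfy these conditions:

$(1_k)$ The discs $D_{k,e}$ $(e\in E_k)$ are pairwise disjoint and lie in $\{|w|<\mu_k\}$.

$(2_k)$ $JF_{k,e}\equiv1$, $F_{k,e}(0)=e$, and $u_k\bigl(F_{k,e}(\overline B(m_k))\bigr)\subset\operatorname{int}D_{k,e}$.

$(3_k)$ $\rho_k\ge3+2^{-k}$ on $X_k$.

$(4_k)$ If $k>1$, at least one of the sets $F_{k,e}(\overline B(m_k))$ meets $U_{k-1}$.

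We start with $\Theta_1(z)=(z_1+3,z_2,\ldots,z_n)$, $\kappa_1=6$, $\mu_1=m_1=1$, $X_1=\overline{\mathbb B}$ and $E_1=\emptyset$. Condition $(3_1)$ holds since $6\log2>4$.

Assume that the data of stage $k$ are given, and write $u=u_k$, $v=v_k$. The discs in $(1_k)$ will be called the *old discs*.

*Step 1. The new points.* The open set
$$W=\{z:3k-1<|z|<3k+1,\ \rho_k(z)>0\}$$
contains $Y_k$. The level sets of $u$ are nowhere dense, so $W$ has a countable dense subset $Z$ on which $u$ is injective. Let $S_k\subset Z$ be given by Lemma 3.3 with the parameters $(k,3k+3,t_k)$. Then (γ) holds. Since $|u|>\mu_k$ on $W$, the set $u(S_k)$ misses the old discs.

To obtain a dense union we also choose a point $x\in U_k$, a point $e_*$, and a finite set $T_k\supset S_k$. There are two cases.

- If $u(U_k)$ meets the interior of an old disc $D_{k,e_*}$, choose $x\in U_k$ with $u(x)\in\operatorname{int}D_{k,e_*}$, and put $T_k=S_k$.
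- Otherwise the open set $u(U_k)$ misses all the old discs. Choose $x\in U_k$ with $u(x)\notin u(S_k)$. The level sets of $u$ are unbounded, so there is a point $e_*$ with $u(e_*)=u(x)$ and $|e_*|>3k$. Put $T_k=S_k\cup\{e_*\}$.

In both cases $u$ is injective on $T_k$, the set $u(T_k)$ misses the old discs, and $T_k\cap B(3k-1)=\emptyset$. Set $E_{k+1}=E_k\cup T_k$.

*Step 2. A polynomial which is small on all the discs.* For $\gamma>0$ let
$$X_{k+1}=\{z\in X_k:|u(z)-u(e)|\ge\gamma\ \text{ for all }e\in T_k\}.$$
The level sets of $u$ have measure zero, so we can fix $\gamma$ with
$$\operatorname{vol}(X_k\setminus X_{k+1})<2^{-k}\epsilon\operatorname{vol}\mathbb B.\tag{4.1}$$
Consider the polynomial
$$Q(w)=(w/\mu_k)^L\prod_{e\in T_k}(w-u(e)).$$
The product does not depend on $L$. Evaluated at $w=u(z)$, it is bounded above on $\overline B(3k+3)$ and bounded away from zero on $X_{k+1}$. Hence, for a sufficiently large integer $L$, we have $|Q|<1$ on the old discs and
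$$\frac{\kappa_k}{L}\log^+|Q(u)|\le\rho_k+2^{-k-2}\quad\text{on }\overline B(3k+3),\tag{4.2}$$
$$\frac{\kappa_k}{L}\log|Q(u)|\ge\rho_k-2^{-k-2}\quad\text{on }X_{k+1}.\tag{4.3}$$
Fix such an $L$. By $(3_k)$ and (4.3), $|Q(u)|>1$ on the compact set $X_{k+1}$.

For $e\in T_k$ choose a small closed disc $D_{k,e}$ centered at $u(e)$. We require that all the discs $D_{k,e}$ with $e\in E_{k+1}$ be pairwise disjoint, and that $|Q|<1$ on each of them. Note that $u(x)\in\operatorname{int}D_{k,e_*}$ in both cases of Step 1.

For $e\in T_k$ define
$$F_{k,e}(\zeta)=\Theta_k^{-1}\bigl(\Theta_k(e)+(\tau\zeta_1,\tau^{-1}\zeta_2,\zeta_3,\ldots,\zeta_n)\bigr).$$
If $\tau>0$ is small, then $(2_k)$ holds for every $e\in E_{k+1}$.

*Step 3. The tolerance.* Put $\delta_0=1$. Choose $0<\delta_k\le\delta_{k-1}/2$ so small that the inclusions in $(2_k)$ for $e\in E_{k+1}$, and condition $(4_k)$, remain true when each $F_{k,e}$ is replaced by a map within $2\delta_k$ of it on $\overline B(m_k)$.

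*Step 4. The new coordinates.* Choose $m_{k+1}\ge m_k+1$ such that $x\in F_{k,e_*}(B(m_{k+1}))$. Let $M$ be an upper bound for $|v\circ F_{k,e}|$ on $\overline B(m_{k+1})$, for all $e\in E_{k+1}$. Choose pairwise disjoint closed discs $D_{k+1,e}$ of radius $M+2$, with centers $c_e$. Then choose $\mu_{k+1}\ge1$ so that $(1_{k+1})$ holds.

Let $0<\eta<1/2$. By Runge's theorem there is a polynomial $q$ with $|q-c_e|<\eta$ on $D_{k,e}$ for every $e\in E_{k+1}$. Put $p=q+Q^N$. For all large integers $N$,
$$|p-c_e|<2\eta\quad\text{on }D_{k,e}\qquad(e\in E_{k+1}).\tag{4.4}$$
Let $\Theta_{k+1}$ have the same last $n-2$ components as $\Theta_k$, and let
$$u_{k+1}=v+p(u),\qquad v_{k+1}=-u,\qquad\kappa_{k+1}=\frac{\kappa_k}{LN}.$$
Then $\Theta_{k+1}$ is an automorphism with Jacobian one. For $e\in E_{k+1}$ define
$$\sigma_e(w)=\bigl(w_1,\ w_2+p(u(e))-p(w_1),\ w_3,\ldots,w_n\bigr),$$
$$F_{k+1,e}=\Theta_k^{-1}\circ\sigma_e\circ\Theta_k\circ F_{k,e}.$$
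Then $JF_{k+1,e}\equiv1$, $F_{k+1,e}(0)=e$, and
$$u_{k+1}\circ F_{k+1,e}=v\circ F_{k,e}+p(u(e)).$$
Since $u(e)\in D_{k,e}$, estimate (4.4) shows that this function is within $M+1$ of $c_e$ on $\overline B(m_{k+1})$. This proves $(2_{k+1})$.

By (4.4), the shear $\sigma_e$ moves each point with $w_1\in D_{k,e}$ by less than $4\eta$. This applies to the compact set $\Theta_k(F_{k,e}(\overline B(m_k)))$ and, when $e=e_*$, to the point $\Theta_k(x)$. We can therefore fix $\eta$ so small that, for all $q$ and $N$ as above,
$$|F_{k+1,e}-F_{k,e}|<\delta_k\quad\text{on }\overline B(m_k)\qquad(e\in E_{k+1}),\tag{4.5}$$
and $\Theta_k^{-1}(\sigma_{e_*}(\Theta_k(x)))\in U_k$. The latter gives $(4_{k+1})$. Now fix $q$.

It remains to choose $N$. Let $a$ be the maximum of $|v+q(u)|$ on $\overline B(3k+3)$. On this ball,
$$|u_{k+1}|\le(a+1)\max\{1,|Q(u)|\}^N.$$
On $X_{k+1}$ we have $|u_{k+1}|\ge\frac12|Q(u)|^N$ for large $N$. Consequently
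$$\rho_{k+1}\le\frac{\kappa_k}{L}\log^+|Q(u)|+\frac{\kappa_k}{LN}\log(a+1)\quad\text{on }\overline B(3k+3),$$
$$\rho_{k+1}\ge\frac{\kappa_k}{L}\log|Q(u)|-\frac{\kappa_k}{LN}\log(2\mu_{k+1})\quad\text{on }X_{k+1}.$$
In view of (4.2) and (4.3), a sufficiently large $N$ gives
$$\rho_{k+1}\le\rho_k+2^{-k-1}\ \text{ on }\overline B(3k+3),\qquad\rho_{k+1}\ge\rho_k-2^{-k-1}\ \text{ on }X_{k+1}.\tag{4.6}$$
The second inequality yields $(3_{k+1})$, and the induction is complete.

*Passage to the limit.* Set $E=\bigcup_kT_k$ and $X=\bigcap_kX_k$. Each $T_k$ is finite and misses $B(3k-1)$, so $E$ is discrete. The volume estimate follows from (4.1), property (α) from $(3_k)$, and property (β) from the first inequality in (4.6).

Fix $e\in E$. By (4.5) the maps $F_{k,e}$ converge locally uniformly to an entire map $F_e$. If $e\in E_{k+1}$, then $|F_e-F_{k,e}|<2\delta_k$ on $\overline B(m_k)$. Clearly $F_e(0)=e$ and $JF_e\equiv1$. A locally biholomorphic limit of injective maps is injective, so $F_e$ is injective.

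By Step 3 we have $u_k(F_e(\overline B(m_k)))\subset D_{k,e}$ for all large $k$. If $e\ne e'$, the sets $F_e(\overline B(m_k))$ and $F_{e'}(\overline B(m_k))$ are therefore disjoint for all large $k$. Hence $\Omega_e\cap\Omega_{e'}=\emptyset$. Step 3 also shows that each $U_k$ meets some $\Omega_e$, so the union of the domains is dense. ∎

## 5. Maps passing through the set $X$

We keep the objects constructed in Proposition 4.1. The remaining parts of Theorem 2.1 follow from an estimate of Schottky type.

**PROPOSITION 5.1.** *Let $j\in\mathbb N$, $y\in\mathbb C^n$ and $R\ge1$. Let $G$ be a holomorphic map from a neighborhood of $\overline{\mathbb B}$ to $\mathbb C^n$ with*
$$G(0)\in X,\qquad|y|\le j,\qquad|JG(0)|\ge1/j,\qquad|G(0)-y|\ge1/j.$$
*Assume that $G(\zeta)=y+R\zeta$ whenever $\zeta\in\mathbb B$ and $G(\zeta)\in\bigcup_{k\ge j}S_k$. Then $|G|\le3j+3$ on $B(t_j)$.*

*Proof.* Choose $l>j$ such that $|G|\le3l$ on $\mathbb B$. We use the single function $\rho_l$ at all levels up to $l$. For $j\le k\le l$, let $C_k$ be the connected component containing $0$ of
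$$\{\zeta\in B(r_k):\rho_l(G(\zeta))>\lambda_k\}.$$
This set contains $0$ by (α), since $\lambda_k\le2$. The numbers $r_k$ increase and the numbers $\lambda_k$ decrease, so $C_k\subset C_{k+1}$.

We prove by descending induction that $|G|\le3k$ on $C_k$. This holds for $k=l$. Let $j\le k<l$, and assume that $|G|\le3k+3$ on $C_{k+1}$.

By (β) we have $\rho_l\le A_k$ on $\overline B(3k+3)$. Apply Lemma 3.2 at every point of $C_k$, with $C'=C_{k+1}$, radii $r_k<r_{k+1}$ and levels $\lambda_{k+1}<\lambda_k$. It gives
$$|G|\le3k+3\quad\text{on }C_k[t_k].\tag{5.1}$$
Since $C_k[t_k]\subset\mathbb B$ and $k\ge j$, the quadruple $(G,C_k,y,R)$ is $(k,3k+3,t_k)$-admissible. By (γ) and our assumption on $G$, the set $G(C_k)$ does not meet $Y_k$.

If a point $\zeta\in C_k$ satisfied $|G(\zeta)|=3k$, then (β) would give
$$\rho_k(G(\zeta))\ge\rho_l(G(\zeta))-\tfrac12>\tfrac12,$$
so that $G(\zeta)\in Y_k$. Hence $|G|$ does not take the value $3k$ on the connected set $C_k$. As $|G(0)|\le1$, we conclude that $|G|<3k$ on $C_k$. This completes the induction.

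Finally, (5.1) with $k=j$ proves the proposition, because $0\in C_j$. ∎

*Proof of Theorem 2.1.* Part (i) and the volume estimate are contained in Proposition 4.1.

For (ii), suppose that only finitely many points of $E$ have a $\Phi$-preimage different from themselves. Choose $j$ so large that none of these points lies in $\bigcup_{k\ge j}S_k$, and so that
$$|y|\le j,\qquad|J\Phi(y)|\ge1/j,\qquad|\Phi(y)-y|\ge1/j.$$
For every $R\ge1$ the map $G(\zeta)=\Phi(y+R\zeta)$ satisfies the hypotheses of Proposition 5.1 with this same $j$. The Cauchy estimates give
$$R\,\|d\Phi_y\|=\|dG_0\|\le\frac{3j+3}{t_j}.$$
Letting $R\to\infty$ we obtain $d\Phi_y=0$, which contradicts $J\Phi(y)\ne0$.

For (iii), let $G\colon\mathbb B\to\mathbb C^n\setminus E$ be holomorphic with $G(0)\in X$, and put $\widetilde G(\zeta)=G(\zeta/2)$. If $|J\widetilde G(0)|\ge1/2$, then Proposition 5.1 applies to $\widetilde G$ with $j=2$, $y=(2,0,\ldots,0)$ and $R=1$. It gives $|\widetilde G|\le9$ on $B(t_2)$, and hence $|J\widetilde G(0)|\le(9/t_2)^n$. The same bound is trivial if $|J\widetilde G(0)|<1/2$. Thus (iii) holds with $c=(18/t_2)^n$. ∎
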